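\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{thmtools,thm-restate}
\usepackage{tcolorbox}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}{Invariant}
\newtcolorbox[auto counter, number within=section]{algbox}[2][]{%
    title=Algorithm~\thetcbcounter: {#2}, #1}
\newcommand{\myparagraph}[1]{\medskip\noindent{\textbf{#1}} }

\title{A Short Proof for Approximate Maximum Weight\\ Bipartite Matching by Multiplicative Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Zheng and Henzinger that a multiplicative auction finds a $(1-\eps)$-approximate maximum weight matching of a bipartite graph with $m$ edges in time $O(m\eps^{-1})$.
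Each buyer works through a fixed list of bids, and each good keeps its highest offer.
One lemma shows that this loses at most one bid increment per edge of an optimal matching.
Rounding the increments up to integers then lets one bucket sort build all the lists.
The same lemma handles vertex deletions on one side of the graph together with vertex insertions on the other.
\end{abstract}

\section{Introduction}

Consider a bipartite graph $G=(U\cup V,E)$ with $n$ vertices, $m$ edges, and a weight $w(uv)\ge 0$ on each edge $uv$, where $u\in U$ and $v\in V$.
For a function $f$ on the edges and a set $F\subseteq E$, write $f(F)=\sum_{e\in F}f(e)$.
A \emph{maximum weight matching} (MWM) is a matching $M^*$ that maximizes $w(M^*)$.
A matching $M$ is \emph{$(1-\eps)$-approximate} if $w(M)\ge(1-\eps)w(M^*)$.

Exact algorithms for MWM go back to Kuhn's Hungarian method~\cite{Kuhn55}.
Duan and Pettie~\cite{DP14} used scaling to find a $(1-\eps)$-approximate matching in time $O(m\eps^{-1}\log\eps^{-1})$, even in general graphs.
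For bipartite graphs, Zheng and Henzinger~\cite{ZH25} reduced the time to $O(m\eps^{-1})$ with an auction.
This paper gives a simpler proof of their theorem.

\subsection{Dynamic matching algorithms}

For unweighted bipartite graphs, Bosek, Leniowski, Sankowski, and Zych~\cite{BLSZ14} maintain a $(1-\eps)$-approximate matching in total time $O(m\eps^{-1})$ when one side undergoes only vertex insertions or only vertex deletions.
Zheng and Henzinger observed that an auction accommodates weights, and allows deletions from $U$ to be mixed with insertions into $V$.
Our simplification keeps this feature.

\subsection{Auction algorithms}

In an auction, the vertices of $U$ are \emph{goods} and those of $V$ are \emph{buyers}.
A good $u$ has a \emph{price} $y_u$, and a buyer $v$ who obtains it has \emph{utility} $w(uv)-y_u$.
In the auctions of Bertsekas~\cite{Ber81} and of Demange, Gale, and Sotomayor~\cite{DGS86}, an unmatched buyer takes a good of highest utility and its price goes up.
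A fixed price increment costs an additive error of at most $n$ increments.
Crawford and Knoer~\cite{CK81} and Kelso and Crawford~\cite{KC82} obtained such a process by running the deferred acceptance algorithm of Gale and Shapley~\cite{GS62} on a discrete set of prices.
We use their form of the auction.

Zheng and Henzinger call an auction \emph{multiplicative} when the increment on an edge scales with its weight.
Samineni, Ferdous, Halappanavar, and Krishnamoorthy~\cite{SFHK24} extended this to $b$-matchings; they compute the new price from a utility threshold of the buyer, as we do.
Huang and Kobayashi~\cite{HK26} connect the unweighted auction of Assadi, Liu, and Tarjan~\cite{ALT21} to deferred acceptance, and develop auctions for unweighted and weighted matroid intersection.
Terao~\cite{Ter26} gives another weighted matroid auction, with increments $\eps w(e)$ and utilities rounded to powers of $1+\eps$.
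The bounds in \cite{SFHK24,HK26,Ter26} are for more general problems and contain additional logarithmic factors.

\subsection{Our contribution}

We scale the weights so that the largest is $2m/\eps$, and then use the following rule.
\begin{center}
\textit{Buyer $v$ offers for $u$ only prices that leave it a utility divisible by $\lceil \eps\, w(uv)/2\rceil$.}
\end{center}
All utilities are then small integers, so the offers can be sorted exactly in linear time.
This gives the main theorem of~\cite{ZH25}.
As in that paper, the weights are arbitrary, and arithmetic, comparisons, and rounding to an integer take constant time.

\begin{restatable}{theorem}{staticmatching}\label{thm:static}
For every weighted bipartite graph with $m$ edges and every $0<\eps<1$, a deterministic multiplicative auction computes a $(1-\eps)$-approximate maximum weight matching in time $O(m\eps^{-1})$.
\end{restatable}

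Three ideas are taken from~\cite{ZH25}: increments proportional to the weights, lists with $O(\eps^{-1})$ entries per edge that are built by one global sort, and charging small additive errors to the heaviest edge.
The proof there discards light edges and rounds to powers of $1+\eps$.
It establishes five invariants and applies an approximate complementary slackness lemma, which gives time $O(m\eps^{-1}\log(n/\eps))$.
It then compares three update rules, thins out the lists, and applies radix sort.

What we add is to put the grid on the buyer's utility and to round only its step.
A buyer's list then records exactly the utility that each bid would give, and a price is just the highest offer so far.
The geometric thresholds, the invariants that relate them to true utilities, and the slower intermediate algorithm all become unnecessary.
The whole error is one term, the sum of the steps on $M^*$, as in the classical analysis of additive auctions.

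The same argument gives the dynamic result of~\cite{ZH25}.
For this result only, we also use their constant-time integer logarithm, and we add a hypothesis on the order of the initial edges, which is discussed at the end of Section~\ref{sec:dynamic}.

\begin{restatable}{theorem}{dynamicmatching}\label{thm:dynamic}
Let $0<\eps<1$, and suppose that each vertex of $V$, initial or inserted, comes with its edges sorted by weight.
A $(1-\eps)$-approximate maximum weight matching can be maintained under
\begin{enumerate}
\item[(1)] deletions of vertices of $U$, and
\item[(2)] insertions of vertices into $V$, together with their edges,
\end{enumerate}
in total time $O(m\eps^{-1})$, where $m$ counts all edges that are ever present.
\end{restatable}

\section{The static algorithm}

We ignore edges of weight zero and isolated vertices throughout, and assume $m\ge1$.

\subsection{An auction with arbitrary steps}\label{sec:auction}

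\myparagraph{Notation.}
Give each edge $uv$ a \emph{step} $s(uv)>0$, to be chosen later.
A \emph{bid} of $v$ is a pair $(t,uv)$ with
\[
 uv\in E,\qquad t\in\{0,\ s(uv),\ 2s(uv),\ \dots\},\qquad t<w(uv).
\]
It \emph{offers} the price $w(uv)-t$ for $u$, and its \emph{utility} is $t$.
The edge $uv$ has $\lceil w(uv)/s(uv)\rceil$ bids.

\myparagraph{Algorithm.}
Unmatched buyers make their bids, best utility first.

\begin{algbox}{\textsc{Auction}$(G,s)$}
$M\leftarrow\emptyset$, and $y_u\leftarrow0$ for each good $u$.\\
For each buyer $v$, let $Q_v$ list the bids of $v$ by non-increasing utility.\\
While some unmatched buyer $v$ has a nonempty list:
\begin{enumerate}
\item Remove the first bid $(t,uv)$ from $Q_v$.
\item If $w(uv)-t>y_u$, then set $y_u\leftarrow w(uv)-t$ and \emph{allocate} $u$ to $v$: delete the edge of $M$ at $u$, if there is one, and add $uv$ to $M$.
\end{enumerate}
Return $M$.
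\end{algbox}

\myparagraph{Data structure.}
Each good stores its current owner, and the unmatched buyers with nonempty lists are kept on a stack.
An iteration takes constant time and uses up one bid.
The loop therefore runs in time linear in the number of bids.

\begin{invariant}\label{inv}
The price $y_u$ is the highest offer made for $u$ so far, and is $0$ if $u$ is unmatched.
If $uv\in M$, then the latest bid of $v$ has utility $w(uv)-y_u$.
\end{invariant}
\begin{proof}
Line~2 replaces the price by any higher offer and gives the good to the buyer who made it.
A matched good stays matched, and a buyer does not bid while matched.
\end{proof}

\begin{lemma}\label{lem:loss}
When the loop stops, $w(M)\ge w(M^*)-s(M^*)$.
\end{lemma}
\begin{proof}
Let $y_v$ be the utility of the latest bid of $v$ if $v$ is matched, and $0$ otherwise.
All values of $y$ are non-negative, and by Invariant~\ref{inv} their sum over $U\cup V$ is $w(M)$.
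We claim that
\begin{equation}\label{eq:cover}
 y_u+y_v\ \ge\ w(uv)-s(uv)\qquad\text{for every } uv\in E.
\end{equation}
This is clear if $y_u\ge w(uv)$.
Otherwise, let $t$ be the largest multiple of $s(uv)$ strictly below $w(uv)-y_u$.
Then $(t,uv)$ is a bid that offers more than $y_u$, so it is still in $Q_v$.
Since the loop has stopped, $v$ is matched.
Since $Q_v$ was sorted, $y_v\ge t\ge w(uv)-y_u-s(uv)$, which proves~\eqref{eq:cover}.
The edges of $M^*$ share no endpoints, so summing \eqref{eq:cover} over them proves the lemma.
\end{proof}

\subsection{Choosing the steps}\label{sec:steps}

\myparagraph{Preprocessing.}
Let $\delta=\eps/2$.
Multiply all weights by a common factor so that the largest is $w_{\max}=m/\delta$; this does not affect approximation ratios.
Set
\[
 s(uv)=\lceil\delta\, w(uv)\rceil .
\]

\myparagraph{Running time.}
Each edge has at most $\lceil1/\delta\rceil$ bids, and the utility of each bid is an integer in $[0,m/\delta)$.
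Place every bid $(t,uv)$ in bucket $t$ of one array.
Then go through the buckets from last to first, appending each bid to the list of its buyer.
There are $O(m/\delta)$ bids and $O(m/\delta)$ buckets, so both this sort and the auction loop take time $O(m\eps^{-1})$.

\myparagraph{Approximation factor.}
A single edge is a matching, so $|M^*|\le m=\delta\, w_{\max}\le\delta\, w(M^*)$.
Hence
\begin{equation}\label{eq:steps}
 s(M^*)\ \le\ \delta\, w(M^*)+|M^*|\ \le\ 2\delta\, w(M^*),
\end{equation}
and Lemma~\ref{lem:loss} gives $w(M)\ge(1-\eps)w(M^*)$.
This completes the proof of the main theorem.

\staticmatching*

\myparagraph{A variation of the update rule.}
In our auction, the successive offers of $v$ for $u$ rise by $\lceil\delta\, w(uv)\rceil$.
The proof also applies to the exact update rule stated in~\cite{ZH25}.

\begin{observation}
Theorem~\ref{thm:static} also holds with $\delta=\eps/3$ and the following loop body.
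Let $(t,uv)$ be the first bid in $Q_v$.
If $w(uv)-t>y_u$, allocate $u$ to $v$ and set $y_u\leftarrow y_u+\delta\, w(uv)$.
Otherwise, remove the bid.
\end{observation}
\begin{proof}
An allocation along $uv$ requires $y_u<w(uv)$, so it happens at most $\lceil1/\delta\rceil$ times.
Every other iteration removes a bid, which gives the running time.

Let $y_v$ be the utility $t$ of the bid by which $v$ is matched, or $0$ if $v$ is unmatched.
Prices only rise, so a bid offering more than the final price is never removed, and \eqref{eq:cover} follows as before.
Unmatched vertices have $y$-value $0$, and the test ensures $y_u+y_v\le(1+\delta)w(uv)$ for $uv\in M$.
Summing \eqref{eq:cover} over $M^*$ and using \eqref{eq:steps} gives $(1+\delta)w(M)\ge(1-2\delta)w(M^*)$.
Thus $w(M)\ge(1-3\delta)w(M^*)$.
\end{proof}

\section{Dynamic algorithm}\label{sec:dynamic}

The auction of Section~\ref{sec:auction} can be resumed after each update.

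\dynamicmatching*

The heaviest edge may now be deleted, so we use steps that do not depend on it.
Leave the weights unscaled, and let $s(uv)$ be the largest number $2^j\le\eps\, w(uv)$ with $j\in\mathbb{Z}$.
Each edge has at most $\lceil2/\eps\rceil$ bids, and $s(M^*)\le\eps\, w(M^*)$ at all times.

\begin{lemma}\label{lem:merge}
Given the $d$ edges of a buyer $v$ in non-increasing order of step, $Q_v$ can be built in time $O(d\eps^{-1})$.
\end{lemma}
\begin{proof}
Process the edges in the given order.
Keep an increasing linked list of the distinct utilities seen so far, each with a bucket of bids.
For the next edge $uv$, merge its bids into this list, starting at the front and stopping once its last bid is placed.
Every old entry that we pass is less than $w(uv)$.
It is also a multiple of an earlier step, and hence of $s(uv)$.
There are at most $\lceil2/\eps\rceil$ such entries, so the merge takes time $O(\eps^{-1})$.
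Reading the final buckets in reverse order gives $Q_v$.
\end{proof}

Initially, we build the lists by Lemma~\ref{lem:merge} and run the loop.

\myparagraph{Type (1) operations: Deleting a good.}
To delete $u$, remove its edge from $M$, if it has one.
Set $y_u\leftarrow\infty$, so that all later bids for $u$ fail, and resume the loop.

\myparagraph{Type (2) operations: Inserting a buyer.}
To insert $v$, build $Q_v$ by Lemma~\ref{lem:merge} and resume the loop.

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Both operations keep the lists sorted and preserve Invariant~\ref{inv} for the goods that remain.
Whenever the loop stops, the proof of Lemma~\ref{lem:loss} therefore applies to the current graph and gives $w(M)\ge(1-\eps)w(M^*)$.
Over the whole sequence, building the lists takes time $O(m\eps^{-1})$, and each of the $O(m\eps^{-1})$ bids is made at most once.
\end{proof}

\myparagraph{Remark.}
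The statement in~\cite{ZH25} asks for sorted edges only at inserted vertices.
We can drop the hypothesis on the $m_0$ initial edges whenever their weights lie within a factor $2^{m_0^{O(1)}}$ of one another, since radix sort then orders the exponents of their steps in time $O(m_0)$.
For unrestricted weights, dropping it would amount to sorting arbitrary integers in linear time.
Indeed, take $\eps=1/2$ and a single buyer with edge weights $4^{a_i}$ for distinct integers $a_i$.
Repeatedly deleting the matched good lists the $a_i$ in decreasing order.

\begin{thebibliography}{SFHK24}

\bibitem[ALT21]{ALT21}
S.~Assadi, S.~C. Liu, and R.~E. Tarjan.
An auction algorithm for bipartite matching in streaming and massively parallel computation models.
In \emph{Symposium on Simplicity in Algorithms (SOSA)}, 2021.

\bibitem[Ber81]{Ber81}
D.~P. Bertsekas.
A new algorithm for the assignment problem.
\emph{Mathematical Programming}, 21:152--171, 1981.

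\bibitem[BLSZ14]{BLSZ14}
B.~Bosek, D.~Leniowski, P.~Sankowski, and A.~Zych.
Online bipartite matching in offline time.
In \emph{Symposium on Foundations of Computer Science (FOCS)}, 2014.

\bibitem[CK81]{CK81}
V.~P. Crawford and E.~M. Knoer.
Job matching with heterogeneous firms and workers.
\emph{Econometrica}, 49(2):437--450, 1981.

\bibitem[DGS86]{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
Multi-item auctions.
\emph{Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem[DP14]{DP14}
R.~Duan and S.~Pettie.
Linear-time approximation for maximum weight matching.
\emph{Journal of the ACM}, 61(1), Article~1, 2014.

\bibitem[GS62]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[HK26]{HK26}
C.-C. Huang and Y.~Kobayashi.
Auction-based algorithms for matroid intersection: Near-linear query complexity and constant-pass semi-streaming.
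arXiv:2609.38685, 2026.

\bibitem[KC82]{KC82}
A.~S. Kelso, Jr. and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem[Kuh55]{Kuhn55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Research Logistics Quarterly}, 2:83--97, 1955.

\bibitem[SFHK24]{SFHK24}
B.~Samineni, S~M Ferdous, M.~Halappanavar, and B.~Krishnamoorthy.
Approximate bipartite $b$-matching using multiplicative auction.
arXiv:2403.05781, 2024.

\bibitem[Ter26]{Ter26}
T.~Terao.
A faster auction algorithm for weighted matroid intersection.
arXiv:2610.00920, 2026.

\bibitem[ZH25]{ZH25}
D.~W. Zheng and M.~Henzinger.
Multiplicative auction algorithm for approximate maximum weight bipartite matching.
\emph{Mathematical Programming}, 210:881--894, 2025.
Preliminary version in IPCO 2023; arXiv:2301.09217.

\end{thebibliography}

\end{document}
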